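\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,inner=3cm,outer=3cm,top=4cm,bottom=4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Locally three-colorable graphs with small rank]{Locally three-colorable graphs with small semidefinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each fixed $t$, we construct $d^{1+c}$ unit vectors in $\R^d$, where $c=c(t)>0$, any $t$ of which split into three orthonormal sets. This settles when the problem of F\"uredi and Stanley on sets with many orthogonal vectors has a linear answer: the maximum number of nonzero vectors in $\R^d$ with $\ell+1$ pairwise orthogonal vectors among every $k+1$ is $O(d)$ if and only if $k<3\ell$. It also gives $H$-free graphs on $n$ vertices with minimum semidefinite rank $n^{1-\Omega(1)}$ for every $H$ of chromatic number at least four. In the other direction, we prove that this rank must be linear for two new classes of graphs $H$, which include all graphs without a $K_4$ minor, the even wheels and $K_{3,t}$.
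\end{abstract}

\maketitle

\section{Introduction}

Answering a question of Erd\H{o}s, Rosenfeld \cite{Ros} proved that a family of nonzero vectors in $\R^d$ with an orthogonal pair among every three has at most $2d$ members. F\"uredi and Stanley \cite{FS} introduced the general form of the problem. For integers $k\geq\ell\geq1$, let $\alpha(d,k,\ell)$ be the largest size of a family of nonzero vectors in $\R^d$ in which every $k+1$ members include $\ell+1$ pairwise orthogonal ones. Thus $\alpha(d,2,1)=2d$, and unions of orthonormal bases give linear lower bounds in general. Alon and Szegedy \cite{AS} showed that these can be far from the truth: when $k$ is sufficiently large in terms of $\ell$, the function $\alpha(d,k,\ell)$ grows at least like a large power of $d$. This leaves the problem of deciding for which pairs $(k,\ell)$ the growth is linear.

It is natural to phrase such problems in terms of graphs. The \emph{graph} of a family of nonzero vectors has one vertex for each member, and two distinct vertices are adjacent when the corresponding vectors are not orthogonal. For a graph $H$ with at least one edge, let $\rho(n,H)$ be the least $d$ for which $\R^d$ contains a family of $n$ nonzero vectors whose graph has no copy of $H$. In other words, $\rho(n,H)$ is the least possible minimum semidefinite rank of an $H$-free graph on $n$ vertices. Rosenfeld's theorem says that $\rho(n,K_3)=\lceil n/2\rceil$. Pudl\'ak \cite{Pud} proved a linear lower bound for $H=C_5$, and Balla, Letzter and Sudakov \cite{BLS} proved one for every $H$ that becomes a tree when a single vertex is deleted. The construction of Alon and Szegedy shows that $\rho(n,H)$ is sublinear when $H$ is a sufficiently large clique, and Balla \cite{Bal} extended this to sufficiently large complete bipartite graphs.

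By Rosenfeld's theorem, the graph of a superlinear family must contain triangles. We show that it need not contain any small subgraph of chromatic number greater than three.

\begin{theorem}\label{thm:main}
Let $t$ be a positive integer. There is a constant $c=c(t)>0$ such that, for all sufficiently large $d$, there is a family of at least $d^{1+c}$ unit vectors in $\R^d$ in whose graph every subgraph with at most $t$ vertices is $3$-colorable.
\end{theorem}

This determines exactly when the F\"uredi--Stanley function is linear.

\begin{corollary}\label{cor:FS}
Fix integers $k\geq\ell\geq1$, and let $d$ be sufficiently large.
\begin{enumerate}
\item[(i)] If $k<2\ell$, then $d\leq\alpha(d,k,\ell)\leq d+2\ell-2$.
\item[(ii)] If $2\ell\leq k<3\ell$, then $2d\leq\alpha(d,k,\ell)\leq 2d+3\ell-3$.
\item[(iii)] If $k\geq3\ell$, then $\alpha(d,k,\ell)\geq d^{1+c}$ for some $c=c(\ell)>0$.
\end{enumerate}
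\end{corollary}

For a forbidden subgraph, we complement Theorem \ref{thm:main} with an extension of the theorem of Balla, Letzter and Sudakov.

\begin{theorem}\label{thm:H}
Let $H$ be a graph with at least one edge. If $\chi(H)\geq4$, then $\rho(n,H)=O_H(n^{1-c})$ for some $c=c(H)>0$. On the other hand, $\rho(n,H)=\Theta_H(n)$ in each of the following cases.
\begin{enumerate}
\item[(a)] The graph $H$ has no $K_4$ minor.
\item[(b)] For some vertex $v$, the graph $H-v$ is bipartite and all its vertices on one side have degree at most $2$.
\end{enumerate}
\end{theorem}

Case (a) contains the graphs treated in \cite{BLS}. Case (b) contains $K_{3,t}$, $K_{1,2,t}$ and the wheels with an even rim. Every $3$-colorable graph on at most five vertices is a subgraph of $K_{1,2,2}$ or $K_{1,1,3}$. Hence, if $H$ is a clique, a wheel, or any graph on at most five vertices, then $\rho(n,H)$ is linear if and only if $\chi(H)\leq3$. We do not obtain a classification of all graphs $H$, and Section \ref{sec:related} discusses what remains.

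The value three is specific to real positive semidefinite matrices. If semidefiniteness is dropped, then even triangle-free graphs can be represented by matrices of sublinear rank, as shown by Codenotti, Pudl\'ak and Resta \cite{CPR}. See \cite{Hav} for other forbidden subgraphs in that setting, and \cite{CH} for nearly orthogonal vectors over finite fields.

\subsection*{Proof ideas}

We work with decompositions of a Euclidean space into orthogonal subspaces. The starting point consists of three decompositions and one additional line, whose graph contains no $K_4$. Configurations of this kind are known in quantum foundations as three-context GHZ paradoxes, and one was constructed by Liu et al.\ \cite{Liu} from the Perkel graph. The line accounts for only a small proportion $\eta$ of the dimension. In the $m$-fold tensor power, however, the subspace avoiding the line in every factor has proportion $(1-\eta)^m$, and the rest can be split according to the first factor in which the line occurs. This turns the line into a fourth, almost complete, decomposition without creating a $K_4$.

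From these four decompositions we build any number of almost complete decompositions such that no choice of one subspace from each spans a $K_4$ minor. Graph minors were used in a related way by Arkhipov \cite{Ark} for quantum parity games. These steps are carried out in Section \ref{sec:systems}.

The main difficulty is that a small subgraph may use several subspaces from the same decomposition. To handle this, we repeatedly refine the configuration, giving every existing subspace a decomposition of its own. A set of $t$ vertices can lose size only $t-1$ times when projected back through the refinements, so one of the projections is injective on it. At that stage the set has no $K_4$ minor and is therefore $3$-colorable. A final tensor power, in the spirit of \cite{AS}, produces the polynomial gain. This is done in Section \ref{sec:proof}.

The linear bounds are proved in Section \ref{sec:linear}. As in \cite{Ros,BLS}, we estimate the trace of the cube of the Gram matrix, but we first rescale the vectors so that all rows of this matrix have the same length.

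\section{Systems of subspaces without a \texorpdfstring{$K_4$}{K4} minor}\label{sec:systems}

All vector spaces below are finite-dimensional real inner product spaces. A \emph{packing} of a space $U$ is a set $\CP$ of pairwise orthogonal nonzero subspaces of $U$, and its \emph{weight} is
$$
\frac{1}{\dim U}\sum_{E\in\CP}\dim E.
$$
A \emph{system} indexed by a finite set $I$ is a family $(\CP_i)_{i\in I}$ of packings of the same space. Its weight is the smallest weight of one of these packings. Its \emph{graph} has a vertex $(i,E)$ for each $i\in I$ and $E\in\CP_i$, and distinct vertices $(i,E)$ and $(i',E')$ are adjacent when $E\not\perp E'$. Adjacent vertices always have different indices. A \emph{transversal} is a set of vertices whose indices are all different.

We repeatedly use the fact that
\begin{equation}\label{eq:tensor}
E\otimes F\not\perp E'\otimes F'\quad\Longrightarrow\quad E\not\perp E'\ \text{ and }\ F\not\perp F'.
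\end{equation}
In particular, if $\CP$ and $\CQ$ are packings of $U$ and $W$, then
$$
\CP\otimes\CQ=\{E\otimes F: E\in\CP,\ F\in\CQ\}
$$
is a packing of $U\otimes W$, and its weight is the product of the two weights.

\begin{lemma}\label{lem:three}
There are packings $\CD_1,\CD_2,\CD_3$ of $\R^{150}$, each of weight $1$, and a line $L\subset\R^{150}$ with the following property. For any $E_1\in\CD_1$, $E_2\in\CD_2$ and $E_3\in\CD_3$, two of the subspaces $E_1,E_2,E_3,L$ are orthogonal.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of the Hoffman--Singleton graph \cite{HS}. This is a triangle-free $7$-regular graph on $50$ vertices, with eigenvalues $7$, $2$ and $-3$. Let $B$ be the adjacency matrix of $K_3$, which has eigenvalues $2$ and $-1$. The least eigenvalue of $B\otimes A$ is $-7$, so $\mathrm{Id}+\frac17B\otimes A$ is positive semidefinite. Hence it is the Gram matrix of vectors $e_{i,x}\in\R^{150}$, where $1\leq i\leq3$ and $1\leq x\leq50$. For each $i$ the vectors $e_{i,x}$ are orthonormal, and
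$$
\langle e_{i,x},e_{j,y}\rangle=\frac{A_{xy}}{7}\qquad(i\neq j).
$$
Put $u_i=\sum_xe_{i,x}$. Then $\langle u_i,u_j\rangle=50$ for all $i,j$, and so $u_1=u_2=u_3\neq0$. Let $L$ be the line through this vector. Let $\CD_i$ consist of the $50$ lines $\R e_{i,x}$ together with the orthogonal complement of their span.

The last member of $\CD_i$ is orthogonal to $L$. Thus, if no two of $E_1,E_2,E_3,L$ were orthogonal, we would have $E_i=\R e_{i,x_i}$ for three pairwise adjacent vertices $x_1,x_2,x_3$ of a triangle-free graph.
\end{proof}

\begin{lemma}\label{lem:four}
For every $\eps\in(0,1)$, there is a system $(\CP_1,\CP_2,\CP_3,\CP_4)$ of weight at least $1-\eps$ whose graph is $K_4$-free.
\end{lemma}

\begin{proof}
Let $U=\R^{150}$ and $\eta=1/150$, and choose $m$ with $(1-\eta)^m\leq\eps$. We work in $U^{\otimes m}$, with $\CD_i$ and $L$ as in Lemma \ref{lem:three}. For $1\leq i\leq3$, let $\CP_i=\CD_i^{\otimes m}$, a packing of weight $1$. Let $\CP_4=\{L_1,\ldots,L_m\}$, where
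$$
L_j=(L^\perp)^{\otimes(j-1)}\otimes L\otimes U^{\otimes(m-j)}.
$$
If $j<j'$, then the $j$th factors of $L_j$ and $L_{j'}$ are orthogonal. Hence $\CP_4$ is a packing, and its weight is
$$
\sum_{j=1}^m(1-\eta)^{j-1}\eta=1-(1-\eta)^m\geq1-\eps.
$$
A copy of $K_4$ would consist of some $L_j$ and one member of each of $\CP_1,\CP_2,\CP_3$. By \eqref{eq:tensor}, no two of their $j$th factors would be orthogonal. This contradicts Lemma \ref{lem:three}.
\end{proof}

\begin{lemma}\label{lem:minor}
For every finite set $I$ and every $\eps\in(0,1)$, there is a system $(\CQ_i)_{i\in I}$ of weight at least $1-\eps$ in which every transversal induces a graph with no $K_4$ minor.
\end{lemma}

\begin{proof}
Let $\Phi$ be the set of all maps from $I$ to $\{1,2,3,4\}$. Apply Lemma \ref{lem:four} with $\eps/|\Phi|$ in place of $\eps$, and define
$$
\CQ_i=\bigotimes_{\phi\in\Phi}\CP_{\phi(i)}\qquad(i\in I).
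$$
Each $\CQ_i$ has weight at least $(1-\eps/|\Phi|)^{|\Phi|}\geq1-\eps$.

Suppose that some transversal contains a $K_4$ minor. Then it contains disjoint nonempty sets $B_1,\ldots,B_4$, each inducing a connected graph, with an edge between every two of them. All these vertices have different indices. Hence there is a map $\phi\in\Phi$ which, for each $a$, takes the value $a$ on the indices of the vertices in $B_a$.

Consider the tensor factor labeled by $\phi$. For a vertex in $B_a$, this factor is a member of $\CP_a$. For two adjacent vertices in $B_a$, the factors are non-orthogonal by \eqref{eq:tensor}, and so they are equal. Since $B_a$ is connected, all its vertices have the same factor $E_a\in\CP_a$. An edge between $B_a$ and $B_b$ now shows that $E_a\not\perp E_b$. Thus the four vertices $(a,E_a)$ form a $K_4$, contrary to Lemma \ref{lem:four}.
\end{proof}

We will need a standard fact about these graphs; see \cite[Section~7.3]{Die}. A \emph{$2$-tree} is a graph built from a single edge by repeatedly adding a new vertex joined to both ends of an existing edge. Every graph with at least two vertices and no $K_4$ minor is a spanning subgraph of a $2$-tree. In particular, every graph with no $K_4$ minor is $3$-colorable.

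\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We may assume that $t\geq4$. Call a graph \emph{locally $3$-colorable} if all its subgraphs with at most $t$ vertices are $3$-colorable. Recall that a homomorphism of graphs sends adjacent vertices to adjacent vertices, so that a $3$-coloring of the target pulls back to a $3$-coloring of the source.

\subsection*{Repeated refinement}

The first step is to pass from transversals to arbitrary small sets of vertices.

\begin{lemma}\label{lem:refine}
For every nonempty finite set $I$ and every $\eps\in(0,1)$, there is a system indexed by $I$, of weight at least $1-\eps$, whose graph is locally $3$-colorable.
\end{lemma}

\begin{proof}
We construct systems $(\CP_i^{(j)})_{i\in I}$ for $0\leq j\leq t$. Write $G_j$ for the graph of the $j$th system and $V_j$ for its vertex set. We begin in the space $\R$, with $\CP_i^{(0)}=\{\R\}$ for every $i$.

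Given the $j$th system, apply Lemma \ref{lem:minor} with the index set $V_j$ and with $\eps/t$ in place of $\eps$. This gives an auxiliary system $(\CQ_v)_{v\in V_j}$. Define
$$
\CP_i^{(j+1)}=\big\{E\otimes F:\ E\in\CP_i^{(j)},\ F\in\CQ_{(i,E)}\big\}.
$$
Two members of this set either have different first factors, or have the same first factor and different second factors from the same packing. In both cases they are orthogonal. So $\CP_i^{(j+1)}$ is a packing, and its weight is at least $1-\eps/t$ times that of $\CP_i^{(j)}$. The last system therefore has weight at least $(1-\eps/t)^t\geq1-\eps$.

Identify the vertex $(i,E\otimes F)$ of $G_{j+1}$ with the vertex $(v,F)$ of the auxiliary system, where $v=(i,E)$. Let $\pi_j:V_{j+1}\to V_j$ send $(v,F)$ to $v$. This map has two properties.
\begin{enumerate}
\item It is a homomorphism from $G_{j+1}$ to $G_j$. Indeed, adjacent vertices of $G_{j+1}$ have different indices in $I$, and their first factors are non-orthogonal by \eqref{eq:tensor}.
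\item If $\pi_j$ is injective on a set $X\subset V_{j+1}$, then $G_{j+1}[X]$ is $3$-colorable. Indeed, $X$ is then a transversal of the auxiliary system. By \eqref{eq:tensor}, every edge of $G_{j+1}$ is an edge in the graph of that system. Hence $G_{j+1}[X]$ has no $K_4$ minor.
\end{enumerate}

Now let $X_t\subset V_t$ be a nonempty set of at most $t$ vertices, and put $X_j=\pi_j(X_{j+1})$ for $j=t-1,\ldots,0$. Then
$$
1\leq|X_0|\leq|X_1|\leq\cdots\leq|X_t|\leq t,
$$
so $|X_j|=|X_{j+1}|$ for some $j$. By (2), the graph $G_{j+1}[X_{j+1}]$ is $3$-colorable. By (1), there is a homomorphism from $G_t[X_t]$ to this graph. Thus $G_t$ is locally $3$-colorable.
\end{proof}

\subsection*{The tensor power}

Let $I=\{1,\ldots,t^2\}$. By Lemma \ref{lem:refine}, there is a system $(\CP_i)_{i\in I}$ of weight at least $2^{-1/(2t)}$ whose graph $G$ is locally $3$-colorable. Let $U$ be its ambient space and let $D=\dim U$, a number depending only on $t$. We have $D\geq2$, since otherwise $G$ would be a complete graph on $t^2$ vertices. For a large integer $r$, set
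$$
m=2tr,\qquad N=4^r.
$$

We need a perfect hash family, which we obtain by the usual random argument \cite{FK}. Choose $N$ words in $I^m$ independently and uniformly at random. The probability that $t$ given words fail to have distinct letters in a given coordinate is at most $\binom t2/t^2<1/2$. Since
$$
\binom Nt2^{-m}<N^t2^{-m}=1,
$$
there is a set $C\subset I^m$ of $N$ words such that any $t$ or fewer of them have distinct letters in some coordinate.

For a word $a=(a_1,\ldots,a_m)\in C$, consider the packing $\CP_{a_1}\otimes\cdots\otimes\CP_{a_m}$ of $U^{\otimes m}$. Its weight is at least $2^{-m/(2t)}=2^{-r}$. Choosing an orthonormal basis in each of its members gives an orthonormal set $Y_a$ of at least $2^{-r}D^m$ vectors. Let $Y$ be the disjoint union of the sets $Y_a$, regarded as a family of vectors. Then
\begin{equation}\label{eq:size}
|Y|\geq N2^{-r}D^m=2^rD^m.
\end{equation}

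We claim that the graph of $Y$ is locally $3$-colorable. Take at most $t$ members of $Y$, and choose a coordinate $j$ in which the distinct words that they come from have distinct letters. Send a member of $Y_a$ lying in $E_1\otimes\cdots\otimes E_m$ to the vertex $(a_j,E_j)$ of $G$. Two non-orthogonal members come from different words, so their images have different indices. Their images are then adjacent, by \eqref{eq:tensor}. We have obtained a homomorphism to a subgraph of $G$ with at most $t$ vertices, which proves the claim.

\subsection*{Conclusion of proof}

Put $d_r=D^{2tr}$ and $\gamma=1/(2t\log_2D)$. By \eqref{eq:size}, we have constructed at least $d_r^{1+\gamma}$ vectors in dimension $d_r$. Given a large $d$, take the largest $r$ with $d_r\leq d$. Then $d_r\geq D^{-2t}d$, and Theorem \ref{thm:main} follows with $c=\gamma/2$.

\begin{proof}[Proof of Corollary \ref{cor:FS}]
For (iii), apply Theorem \ref{thm:main} with $t=3\ell+1$. Any $3\ell+1$ of the resulting vectors split into three orthonormal sets, one of which has at least $\ell+1$ members.

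The lower bounds in (i) and (ii) come from one and two orthonormal bases, respectively. For the upper bounds, consider the graph of a family in which every $k+1$ members include $\ell+1$ pairwise orthogonal ones. If $k<2\ell$, this graph does not contain $\ell$ disjoint edges, since their $2\ell\geq k+1$ vertices would contain no independent set of size $\ell+1$. Deleting the vertices of a maximal matching removes at most $2\ell-2$ vectors and leaves an orthogonal set, which proves (i). Similarly, if $k<3\ell$, the graph does not contain $\ell$ vertex-disjoint triangles. It can therefore be made triangle-free by deleting at most $3\ell-3$ vertices, and (ii) follows from Rosenfeld's theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:H}}\label{sec:linear}

Let $h$ be the number of vertices of $H$. When $\chi(H)\geq4$, the assertion follows from Theorem \ref{thm:main} with $t=h$. An orthonormal basis shows that $\rho(n,H)\leq n$ for every $H$. It remains to prove that $n=O_H(d)$ in cases (a) and (b), whenever $v_1,\ldots,v_n\in\R^d$ are nonzero vectors whose graph $G$ is $H$-free.

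Multiplying the vectors by positive scalars does not change $G$. We use this freedom through a symmetric form of Sinkhorn's scaling theorem \cite{Sin}.

\begin{lemma}\label{lem:scale}
The vectors can be rescaled so that their Gram matrix $M$ satisfies $\sum_yM_{xy}^2=1$ for every $x$.
\end{lemma}

\begin{proof}
Put $a_{xy}=\langle v_x,v_y\rangle^2$, and for $\theta\in\R^n$ let
$$
f(\theta)=\sum_{x,y}a_{xy}e^{\theta_x+\theta_y}-2\sum_x\theta_x.
$$
We have $f(\theta)\geq\sum_x(a_{xx}e^{2\theta_x}-2\theta_x)$ and $a_{xx}>0$. Hence $f(\theta)\to\infty$ as $\|\theta\|\to\infty$, and $f$ attains a minimum. At this point, differentiation gives $\sum_ya_{xy}e^{\theta_x+\theta_y}=1$ for every $x$. Replace $v_x$ by $e^{\theta_x/2}v_x$.
\end{proof}

With this normalization, $\tr M^2=n$. The eigenvalues of $M$ are nonnegative and at most $d$ of them are nonzero, so H\"older's inequality gives $\tr M^3\geq n^{3/2}d^{-1/2}$. Write $m_{xy}=|M_{xy}|$, let $N(x,y)$ be the set of common neighbors of $x$ and $y$, and define
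$$
S_{xy}=\sum_{z\in N(x,y)}m_{xz}m_{yz},\qquad T=\sum_{x\sim y}m_{xy}S_{xy}.
$$
Sums over $x\sim y$ run over ordered pairs of adjacent vertices. In the expansion $\tr M^3=\sum_{x,y,z}M_{xy}M_{yz}M_{zx}$, the terms with a repeated index contribute at most $3\sum_{x,z}M_{xx}M_{xz}^2\leq3n$, because $M_{xx}\leq1$. The other terms contribute at most $T$. Therefore
\begin{equation}\label{eq:trace}
\sqrt{n/d}\leq3+T/n,
\end{equation}
and it suffices to show that $T=O_H(n)$.

\subsection*{Case (a)}

Here $H$ is contained in a $2$-tree on $h$ vertices. This $2$-tree embeds greedily in any graph which has an edge and in which every edge lies in at least $h$ triangles. Thus every subgraph of $G$ with an edge has an edge lying in fewer than $h$ of its triangles.

Delete such edges one at a time until none remain, and assign each triangle of $G$ to the first of its edges to be deleted. Let $\CT$ be the set of pairs $(\{x,y\},z)$ such that $xyz$ is a triangle assigned to the edge $\{x,y\}$. Each edge receives fewer than $h$ triangles. By the Cauchy--Schwarz inequality and Lemma \ref{lem:scale},
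$$
\begin{aligned}
T=6\sum_{\CT}m_{xy}m_{xz}m_{yz}
&\leq6\Big(\sum_{\CT}m_{xy}^2\Big)^{1/2}\Big(\sum_{\CT}m_{xz}^2m_{yz}^2\Big)^{1/2}\\
&\leq6\Big(\frac{hn}2\Big)^{1/2}\Big(\frac n2\Big)^{1/2}=3n\sqrt h.
\end{aligned}
$$
Now \eqref{eq:trace} gives $n\leq9(1+\sqrt h)^2d$.

\subsection*{Case (b)}

Let $A$ and $B$ be the two sides of $H-v$, where each vertex in $B$ has at most two neighbors in $A$. For a vertex $x$ of $G$, call a pair of distinct neighbors $z,z'$ of $x$ \emph{$x$-rich} if $x,z,z'$ have at least $h$ common neighbors.

There is no set of $h$ neighbors of $x$ all of whose pairs are $x$-rich. To see this, we use the greedy embedding from \cite{AKS}. Given such a set, map $v$ to $x$ and map $A$ injectively into the set. For each vertex of $B$ in turn, the images of its neighbors in $A$ lie in an $x$-rich pair $z,z'$. We can then map it to an unused common neighbor of $x,z,z'$. This would produce a copy of $H$.

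Let $R$ be the Ramsey number $R(h,h)$, and fix an edge $xy$. By the previous paragraph, the pairs in $N(x,y)$ that are $x$-rich or $y$-rich form a $K_R$-free graph. The Motzkin--Straus theorem \cite{MS} says that, for nonnegative weights $w_z$ on the vertices of a $K_R$-free graph, the sum of $w_zw_{z'}$ over ordered adjacent pairs is at most $(1-\frac1{R-1})(\sum_zw_z)^2$. Taking $w_z=m_{xz}m_{yz}$, we obtain
\begin{equation}\label{eq:MS}
\frac{S_{xy}^2}{R}\leq\sum_{z\in N(x,y)}m_{xz}^2m_{yz}^2+\sum_{(z,z')\in P_{xy}}m_{xz}m_{xz'}m_{yz}m_{yz'}.
\end{equation}
Here $P_{xy}=P_{yx}$ is the set of ordered pairs of distinct vertices in $N(x,y)$ that are neither $x$-rich nor $y$-rich.

Sum \eqref{eq:MS} over $x\sim y$. By Lemma \ref{lem:scale}, the first term on the right contributes at most $n$. For the second, we use
$$
m_{xz}m_{xz'}m_{yz}m_{yz'}\leq\tfrac12\big(m_{xz}^2m_{xz'}^2+m_{yz}^2m_{yz'}^2\big).
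$$
By symmetry in $x$ and $y$, its contribution is at most
$$
\sum_{x,z,z'}m_{xz}^2m_{xz'}^2\,\big|\{y: y\sim x,\ (z,z')\in P_{xy}\}\big|\leq(h-1)n.
$$
Indeed, every $y$ counted here is a common neighbor of $x,z,z'$, and no $y$ is counted if the pair $z,z'$ is $x$-rich. Hence $\sum_{x\sim y}S_{xy}^2\leq Rhn$, and
$$
T\leq\Big(\sum_{x\sim y}m_{xy}^2\Big)^{1/2}\Big(\sum_{x\sim y}S_{xy}^2\Big)^{1/2}\leq n\sqrt{Rh}.
$$
By \eqref{eq:trace}, we have $n\leq(3+\sqrt{Rh})^2d$, and Theorem \ref{thm:H} is proved.

\section{Related questions}\label{sec:related}

Corollary \ref{cor:FS} does not determine the rate of growth when $k\geq3\ell$. Each refinement in Lemma \ref{lem:refine} increases the dimension enormously, so the exponent that we obtain tends to $1$ very quickly as $t$ grows.

\begin{question}[Uniform exponent]
Does Theorem \ref{thm:main} hold with a constant $c>0$ that is independent of $t$?
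\end{question}

Among the graphs left undecided by Theorem \ref{thm:H}, the following two seem the most natural.

\begin{question}[Three-colorable graphs]
Is $\rho(n,H)$ linear in $n$ when $H=K_{2,2,2}$, or when $H=K_{4,4}$?
\end{question}

Balla's theorem \cite{Bal} shows that a full classification cannot depend on the chromatic number alone. We end by noting that sparsity must also play a role, even for bipartite graphs of large girth: there is an absolute constant $\delta$ such that $\rho(n,H)=O_H(n^{1/2})$ whenever $H$ has minimum degree at least $\delta$. The proof uses the random tensor construction of \cite{AS,Bal}.

Let $D$ be a multiple of $4$, and let $\Omega$ be the set of vectors in $\{-1,1\}^D$ with coordinate sum zero. Frankl and R\"odl \cite{FR} proved that there is an absolute constant $\kappa>0$ with the following property. If $\mathcal A,\mathcal B$ are families of subsets of a $D$-element set and $|A\cap B|\neq D/4$ for all $A\in\mathcal A$ and $B\in\mathcal B$, then $|\mathcal A||\mathcal B|\leq(4-\kappa)^D$. Fix a sufficiently large $D$ and put $\beta=D^{-12}$. It follows that, if two subsets of $\Omega$ have no orthogonal pair between them, then one of them has density at most $\beta$.

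Choose an integer $s$ with $2^{|\Omega|}\leq\beta^{-s/2}$. Call an $s$-tuple of elements of $\Omega$ \emph{bad} if the elements of $\Omega$ orthogonal to none of its entries form a set of density greater than $\beta$. A union bound over the possibilities for this set shows that a random $s$-tuple is bad with probability at most $2^{|\Omega|}\beta^s\leq\beta^{s/2}$.

Now choose $n=D^{2m}$ vectors $\omega_1\otimes\cdots\otimes\omega_m\in\R^{D^m}$, with all factors independent and uniform in $\Omega$. Call a set of $s$ of these vectors \emph{typical} if their factors form a bad tuple in fewer than $m/2$ coordinates. The probability that some set is not typical is at most
$$
n^s2^m\beta^{sm/4}=(2D^{-s})^m=o(1)
$$
as $m\to\infty$. Given a typical set, a further random vector is adjacent to all its members with probability at most $\beta^{m/2}=n^{-3}$.

Suppose that $H$ has $h$ vertices and minimum degree at least $\delta$, where $\delta$ is large in terms of $s$. By selecting each vertex with probability $1/4$, we find a set $Z\subset V(H)$ such that at least $h/2$ vertices outside $Z$ have at least $s$ neighbors in $Z$. For each possible embedding of $H$, expose the vectors assigned to $Z$ first. This shows that the probability that all $s$-sets are typical and a copy of $H$ appears is at most $n^h\cdot n^{-3h/2}=o(1)$. Hence $\rho(D^{2m},H)\leq D^m$ for all large $m$, and the stated bound follows by monotonicity in $n$.

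\end{document}
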